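# On finite presentations of homotopy coherent algebraic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the infinitely many coherence conditions defining an $\mathbb{A}_\infty$- or $\mathbb{E}_n$-algebra can follow from finitely many, if arbitrary auxiliary spaces and operations are allowed. Finitely many levels of coherence never give a natural $\mathbb{A}_\infty$-structure, unless they force the component of the unit to be contractible. For operads they never turn $\mathbb{E}_n$ into $\mathbb{E}_{n+1}$, and for pointed algebraic theories they do so only rationally. On the other hand, every coherent algebraic structure follows from a single $\mathbb{A}_\infty$-monoid together with identities that hold merely up to homotopy. For $\mathbb{E}_n$-spaces and $\mathbb{E}_\infty$-spaces, finitely many such identities suffice.

**Contents**

1. Introduction
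2. Theories and their presentations
3. The obstruction to finite coherence
4. The universality of associativity
5. The rational case

## 1 Introduction

This paper asks when an infinite hierarchy of coherence conditions can be replaced by a finite one. Such hierarchies entered topology with Stasheff's associahedra [St], and the machines of Boardman–Vogt [BV] and May [Ma] were built to keep them under control. The theory of $\infty$-operads continues this work. In Lurie's version [Lu], an algebraic structure is specified on all simplices in the nerve of the category of finite pointed sets. In the dendroidal version [MW], it is specified on all finite trees.

Heuts, Hinich and Moerdijk [HHM] showed that these two forms of bookkeeping are equivalent for operads without constants, compatibly with the Boardman–Vogt tensor product. Constants were included in [CHH], and [HM] refined the comparison to one of symmetric monoidal $\infty$-categories. So it does not matter how the infinitely many conditions are arranged. It remains to ask whether infinitely many are needed.

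There are reasons for doubt. A homotopy idempotent with one additional coherence can be made fully coherent [Lu]. An adjunction, which is given by low-dimensional data, produces a fully coherent monad [RV]. The Eckmann–Hilton argument creates associativity and commutativity from interchange, and iterating it produces arbitrarily many coherences [SY]. In logic, Kleene [Kl] showed that a recursively axiomatised theory with only infinite models becomes finitely axiomatisable once auxiliary symbols are allowed.

The evidence in the other direction consists of examples. An odd sphere localised at $p$ is an $\mathbb{A}_{p-1}$-space, but usually not a loop space [Ad, St]. Kraines and Lada [KL] showed that an $H_\infty$-structure on a space need not come from an infinite loop structure, and Noel [No] and Lawson [La] obtained analogous results for ring spectra. These examples exclude particular lists of axioms. They do not apply to a list that involves repeated variables, new operations, or auxiliary spaces with structure of their own.

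To include all such lists we work with algebraic theories, that is, $\infty$-categories with finite products. Every $\infty$-operad gives one. We say that a theory has *finite length* if it is built in finitely many stages. Each stage may adjoin any number of sorts, operations or higher homotopies, in families parametrised by arbitrary spaces and with arbitrary permutation symmetries. Finitely presented theories, finite-dimensional dendroidal sets and $H_\infty$-structures all have finite length. The following table summarises our results.

| Given structure | Setting | What finitely many further stages can produce |
|---|---|---|
| none | all theories | $\mathbb{E}_1$ only if the unit component is contractible |
| $\mathbb{E}_n$ | operads | never $\mathbb{E}_{n+1}$ |
| $\mathbb{E}_n$ | pointed theories | $\mathbb{E}_{n+1}$ only rationally, where $\mathbb{E}_1$ already gives $\mathbb{E}_\infty$ |
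| $\mathbb{E}_1$ | all theories | every coherent structure |

Associativity therefore has a special position. Its coherence cannot be finitely generated, but it generates all other coherence. For example, there is a finite list of homotopy commutative diagrams, involving one topological monoid, which endows a space $X$ with a natural $\mathbb{E}_\infty$-structure. Every $\mathbb{E}_\infty$-space arises in this way. The second and third rows show that this reduction cannot be carried out with operads or with a single base point.

The negative results are proved in Section 3. The Frobenius map of derived symmetric powers is null in positive degrees and an isomorphism in degree zero. The first fact implies that its iterates become null on the derivations of any theory of finite length. The second prevents this from happening for the next little cubes operad. The vanishing of Frobenius in positive degrees is familiar from the theory of perfect simplicial rings [BS, §11], and the nilpotence argument is a form of the ghost lemma [Ch].

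The positive results are proved in Sections 4 and 5. They use Taylor's observation [Ta] that identities can force homotopy groups to vanish. They also use the coding of recursive axioms by auxiliary functions, due to Kleene [Kl] and, for equations, to Bergstra and Tucker [BT].

Two limitations should be stated. First, the negative results concern *natural* structures. We do not construct an individual space without any loop structure, so we do not recover the examples cited above. Second, our theories have no function spaces or universes, so we make no claim about the coherence problem in homotopy type theory, for which see [CC].

## 2 Theories and their presentations

This section fixes terminology and states the main results. We work with $\infty$-categories throughout, write $\mathcal{S}$ for that of spaces, and write $D(k)$ for the derived $\infty$-category of a field $k$.

### 2.1 Theories

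A *theory* is a small $\infty$-category $T$ with finite products, and a map of theories is a functor preserving them. A *model* of $T$ in $\mathcal{C}$ is a functor $T\to\mathcal{C}$ preserving finite products. Models form an $\infty$-category $\mathrm{Mod}_T(\mathcal{C})$, and we put $\mathrm{Mod}_T=\mathrm{Mod}_T(\mathcal{S})$. Theories admit small colimits and a tensor product ([Lu, §4.8.1], [Be]), characterised by
$$\mathrm{Mod}_{\operatorname{colim}T_\alpha}(\mathcal{C})\simeq\lim \mathrm{Mod}_{T_\alpha}(\mathcal{C}),\qquad \mathrm{Mod}_{T\otimes U}(\mathcal{C})\simeq \mathrm{Mod}_T(\mathrm{Mod}_U(\mathcal{C})).$$

An $\infty$-operad $\mathbf{O}$ has an associated theory, whose models in $\mathcal{C}$ are the $\mathbf{O}$-algebras for the cartesian product. This construction preserves colimits and tensor products. We write $\mathbb{E}_n$ both for the little cubes operad and for its theory, so $\mathbb{E}_1=\mathbb{A}_\infty$.

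An *$\mathbb{E}_n$-object* of $T$ is a map $\mathbb{E}_n\to T$, which we denote by its underlying object $t$. By the Yoneda lemma, sending $t$ to the functor $X\mapsto X(t)$ defines a fully faithful, product-preserving embedding
$$T\longrightarrow \mathrm{Fun}(\mathrm{Mod}_T,\mathcal{S}).\tag{1}$$
An $\mathbb{E}_n$-structure on $t$ is thus the same as an $\mathbb{E}_n$-structure on the spaces $X(t)$ which is natural in the model $X$.

A theory is *pointed* if it has a zero object. Its models then take values in pointed spaces. Every theory of the form $\mathbb{E}_n\otimes U$ is pointed.

### 2.2 Theories of finite length

A *signature* consists of a set $\Sigma$ of sorts and a space $K$, together with a map $b\mapsto(\mathrm{in}(b),\mathrm{out}(b))$ from $K$ to $\mathrm{Fin}_\Sigma\times\Sigma$. Here $\mathrm{Fin}_\Sigma$ is the groupoid of finite sets labelled by sorts.

The *free theory* $\mathrm{Fr}(\Sigma,K)$ has as its models in $\mathcal{C}$ the families $(X_s)_{s\in\Sigma}$ equipped with a point of
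$$\lim_{b\in K}\mathrm{Map}(X^{\mathrm{in}(b)},X_{\mathrm{out}(b)}),$$
where $X^{\mathrm{in}(b)}$ is the product of the objects labelling $\mathrm{in}(b)$. The space of maps between two models $X$ and $Y$ is the equaliser of
$$\prod_{s\in\Sigma}\mathrm{Map}(X_s,Y_s)\rightrightarrows\lim_{b\in K}\mathrm{Map}(X^{\mathrm{in}(b)},Y_{\mathrm{out}(b)}).\tag{2}$$
The same formula holds for maps over a third model. Note that $\mathrm{Fr}(\Sigma,K)$ is the theory associated to the free $\infty$-operad on the signature.

**Definition 2.2.1.** Let $n\geq0$. Consider the smallest class of theories which is closed under finite colimits and retracts, and which contains $\mathrm{Fr}(\Sigma,K)$ and $\mathbb{E}_j\otimes\mathrm{Fr}(\Sigma,K)$ for all signatures and all $1\leq j\leq n$. Its members are said to have *finite length over $\mathbb{E}_n$*, or just *finite length* if $n=0$. We make the same definition for $\infty$-operads.

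**Example 2.2.2.**

(a) Adjoining a family of $d$-cells to a theory means forming a pushout along $\mathrm{Fr}(\Sigma,K\times S^{d-1})\to\mathrm{Fr}(\Sigma,K)$. We call $0$-cells *operations* and $1$-cells *homotopies*. A theory presented by sorts and cells of bounded dimension has finite length. This includes the *finitely presented* theories, which have finitely many sorts and cells.

(b) Finitely presented theories are closed under tensor products. Indeed, they are generated under finite colimits by the theories freely generated by finite ordinals, and the tensor product of two of these is freely generated by a finite poset.

(c) An $H_\infty$-structure is given by a signature with $K=\coprod_r B\Sigma_r$, followed by one family of homotopies. It has finite length, as does any refinement by finitely many further levels of coherence.

(d) The $\infty$-operad presented by a normal dendroidal set whose non-degenerate trees have at most $d$ vertices has finite length. This follows by induction on $d$ from the skeletal filtration. A coproduct of trees is free, and the coproduct of their boundaries has smaller dimension.

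(e) If $U$ has finite length and $n\ge1$, then $\mathbb{E}_n\otimes U$ has finite length over $\mathbb{E}_n$.

### 2.3 Sketches

A *sketch* is a small ordinary category $C$ with a set of distinguished *cones*, each of the form $c\to c_1$ or $c_1\leftarrow c\to c_2$. A *model* of $C$ is a functor $C\to\mathcal{S}$ with non-empty values which sends the cones to equivalences and product diagrams respectively. A cone $c\leftarrow c\to c$ made of identities forces the value at $c$ to be contractible.

We say that $C$ *presents* a theory $U$ if we are given a functor $C\to U$, along which restriction identifies the models of $U$ with non-empty values with the models of $C$.

The sketch is *recursive* if its arrows can be listed as $f_1,f_2,\dots$, possibly with repetitions, so that the following are recursively enumerable conditions on indices: being an identity, forming a distinguished cone, and the relation $f_af_b=f_c$.

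**Example 2.3.1.** The category of finite pointed sets, with the Segal cones $\langle a\rangle\leftarrow\langle a+b\rangle\to\langle b\rangle$, is a recursive sketch presenting $\mathbb{E}_\infty$. The category $(\mathbf{\Delta}^{\mathrm{op}})^n$, with the Segal cones in each variable, is a recursive sketch presenting $\mathbb{E}_n$. This uses the additivity theorem [Lu, 5.1.2.2].

**Lemma 2.3.2.** *Every theory $U$ is presented by a sketch $C\to U$ which is surjective on objects.*

*Proof.* Let $C$ be the category of simplices of a quasi-category representing $U$. The last vertex functor $C\to U$ is a localisation [Ci, 7.3.15]. Distinguish the arrows which it sends to equivalences and the pairs which it sends to product diagrams. Every pair $u_1\leftarrow u\to u_2$ in $U$ lifts to $C$, namely to the inclusions of the vertex $u$ into the two edges. So the models of $C$ are the functors on $U$ with non-empty values that preserve binary products. Such a functor also preserves the terminal object. $\square$

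### 2.4 Main results

Our first theorem says that coherent associativity cannot be finitely generated.

**Theorem 2.4.1.** *Let $T$ be a theory of finite length and let $t$ be an $\mathbb{E}_1$-object of $T$. Then for every model $X$, the component of the unit in $X(t)$ is contractible.*

The same method applies to each further degree of commutativity.

**Theorem 2.4.2.** *Let $n\geq1$, let $T$ have finite length over $\mathbb{E}_n$ and let $t$ be an $\mathbb{E}_{n+1}$-object of $T$.*

(i) *For every prime $p$, every model of $T$ in $\mathbb{F}_p$-vector spaces vanishes at $t$.*

(ii) *If $T$ is pointed, then for every model $X$ and every $i\geq1$, the group $\pi_i(X(t),1)$ is a rational vector space.*

**Corollary 2.4.3.** *For $n\geq 0$, an $\infty$-operad of finite length over $\mathbb{E}_n$ receives no map from $\mathbb{E}_{n+1}$.*

For instance, there is no map $\mathbb{E}_{n+1}\to\mathbb{E}_n\otimes\mathbf{O}$ if $n\geq1$ and $\mathbf{O}$ is presented by a finite-dimensional normal dendroidal set. Also, by Example 2.2.2(b) and Theorem 2.4.1, no finite number of coherently interchanging $H$-space structures gives a natural $\mathbb{A}_\infty$-structure.

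Without a base point, Theorem 2.4.2(ii) fails as badly as possible.

**Theorem 2.4.4.** *Let $U$ be any theory. There are a theory $T$, obtained from $\mathbb{E}_1$ by adjoining only sorts, operations and homotopies, and a map $U\to T$, such that every model of $U$ with non-empty values extends to $T$.*

*Suppose $U$ is presented by a recursive sketch, finitely many of whose objects generate $U$ under products. Then finitely many sorts, operations and homotopies suffice. This applies to $U=\mathbb{E}_n$ for all $1\leq n\leq\infty$.*

The rational exception in Theorem 2.4.2(ii) also occurs.

**Theorem 2.4.5.** *There is a finitely presented one-sorted theory $U$ such that $\mathbb{E}_1\to\mathbb{E}_1\otimes U$ extends to a map $\mathbb{E}_\infty\to\mathbb{E}_1\otimes U$. Moreover, for every connective rational spectrum $M$, the space $\Omega^\infty(\bigoplus_{\mathbb{N}}M)$ underlies a model of $\mathbb{E}_1\otimes U$.*

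## 3 The obstruction to finite coherence

We first introduce certain towers of functors, and deduce the negative results from their existence. The towers themselves are constructed in Sections 3.3 and 3.4.

### 3.1 Towers

Fix a prime field $k$. If $k=\mathbb{F}_p$, let $\mathcal{P}$ be the $\infty$-category of connective perfect complexes over $k$. If $k=\mathbb{Q}$, let $\mathcal{P}$ be the category of finite-dimensional vector spaces. Write $I:\mathcal{P}\to D(k)$ for the inclusion, and $k^{(J)}$ for the vector space with basis a set $J$.

Consider vector spaces $E$ and $W$, an integer $j\geq0$ and a functor $F:\mathcal{P}\to D(k)$. Let $\Lambda_j(E,W;F)$ be the spectrum whose $q$-th space is the space of natural transformations
$$\Omega^\infty(E\otimes V[j])\longrightarrow\Omega^\infty(W\otimes F(V)[j+q]),\qquad V\in\mathcal{P}.$$
If $F$ is *reduced*, meaning $F(0)=0$, we get the same space by using pointed transformations.

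We will use the following form of the recognition principle [Ma]. For $M,M'\in D(k)$ with $M$ connective, there is a natural equivalence
$$\mathrm{Map}_{\mathbb{E}_j}(\Omega^\infty M,\Omega^\infty M')\simeq\mathrm{Map}_*(\Omega^\infty(M[j]),\Omega^\infty(M'[j])).\tag{3}$$
The $\mathbb{E}_j$-structures on the left are the additive ones. Recall that an object of an additive $\infty$-category has a unique $\mathbb{E}_j$-structure for the direct sum.

**Definition 3.1.1.** An *$n$-tower* over $k$ is a sequence $I=F_0\to F_1\to F_2\to\cdots$ of functors $\mathcal{P}\to D(k)$, reduced if $n\geq1$, with the following properties.

- (T1) For $0\leq j\leq n$ and all $i$, the map $\Lambda_j(k^{(J)},W;F_i)\to\Lambda_j(k^{(J)},W;F_{i+1})$ is null-homotopic, naturally in bijections of $J$ and isomorphisms of $W$.
- (T2) For all $i$, the natural pointed map $\Omega^\infty(V[n+1])\to\Omega^\infty(F_i(V)[n+1])$ is not naturally null-homotopic.

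**Proposition 3.1.2.** *An $n$-tower exists over $\mathbb{F}_p$ for every $p$ and every $n\geq0$. A $0$-tower exists over $\mathbb{Q}$.*

### 3.2 Proofs of the negative results

Let $\mathrm{Fam}_k$ be the ordinary category of pairs $(A,W)$, where $A$ is a set and $W=(W_a)_{a\in A}$ is a family of $k$-vector spaces. A morphism consists of a function $f:A\to A'$ and linear maps $W_a\to W'_{f(a)}$. For $M\in D(k)$, the functor
$$\mathrm{Fam}_k\longrightarrow\mathcal{S},\qquad(A,W)\longmapsto\coprod_{a\in A}\Omega^\infty(W_a\otimes M)$$
preserves finite products. It depends functorially on $M$.

Let $(A,W)$ be a model of a theory $T$ in $\mathrm{Fam}_k$. We call it *based* if all the sets $A(u)$ are singletons, so that it is a model in vector spaces. Taking $M=F(V)$ above, each functor $F:\mathcal{P}\to D(k)$ gives a model $Z(F)$ of $T$ in $\mathrm{Fun}(\mathcal{P},\mathcal{S})$. This model lies over the constant model $A=Z(0)$. The functor
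$$F\longmapsto\mathrm{Map}_{/A}(Z(I),Z(F))$$
preserves finite limits, so it refines uniquely to an exact functor $F\mapsto\mathbb{D}_T(F)$ with values in spectra. One can think of $\mathbb{D}_T(F)$ as a spectrum of natural derivations.

**Lemma 3.2.1.** *Let $(F_i)$ be an $n$-tower and let $T$ have finite length over $\mathbb{E}_n$. There is an $N$ such that*
$$\mathbb{D}_T(F_i)\longrightarrow\mathbb{D}_T(F_{i+N})$$
*is zero on homotopy groups, for all $i$ and all models $(A,W)$, assumed based if $n\geq1$.*

*Proof.* We show that the theories with this property contain the generators of Definition 2.2.1 and are closed under retracts and finite colimits. We use the following observation twice. In a fibre sequence of towers of spectra, if the outer terms have the property with exponents $N'$ and $N''$, then the middle term has it with exponent $N'+N''$.

Models restrict along maps of theories, and restrictions of based models are based. Closure under retracts follows at once, and the initial theory has $\mathbb{D}=0$. Suppose that $T$ is the pushout of $T_1\leftarrow T_0\to T_2$. Mapping spaces in a pullback of $\infty$-categories are pullbacks, so there is a fibre sequence
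$$\Omega\mathbb{D}_{T_0}(F)\longrightarrow\mathbb{D}_T(F)\longrightarrow\mathbb{D}_{T_1}(F)\times\mathbb{D}_{T_2}(F),$$
natural in $F$. This gives closure under pushouts.

Now let $T=\mathrm{Fr}(\Sigma,K)$. By (2), there is a natural fibre sequence $\Omega\mathbb{D}''\to\mathbb{D}_T\to\mathbb{D}'$ with
$$\mathbb{D}'(F)=\prod_{s\in\Sigma,\ a\in A(s)}\Lambda_0(W_a,W_a;F),\qquad\mathbb{D}''(F)=\lim_{(b,\mathbf{a})}\Lambda_0\Bigl(\bigoplus_{l\in\mathrm{in}(b)}W_{a_l},\,W_{b(\mathbf{a})};F\Bigr).$$
The limit is over the space of pairs with $b\in K$ and $\mathbf{a}=(a_l)\in A^{\mathrm{in}(b)}$.

Choose a basis of $W_a$ for each $s\in\Sigma$ and $a\in A(s)$. The disjoint union of the bases of the $W_{a_l}$ defines a functor from this space of pairs to the groupoid of sets. So both $\mathbb{D}'(F)$ and $\mathbb{D}''(F)$ are limits of spectra $\Lambda_0(k^{(J)},W';F)$, along diagrams of bijections of $J$ and isomorphisms of $W'$. By (T1), the map $F_i\to F_{i+1}$ induces a null-homotopic map on each of them. We may therefore take $N=2$.

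Finally, let $T=\mathbb{E}_j\otimes\mathrm{Fr}(\Sigma,K)$ with $1\leq j\leq n$, so that the model is based. Regard $Z(F)$ as a model of $\mathrm{Fr}(\Sigma,K)$ in $\mathbb{E}_j$-algebras. These algebras come from $\mathbb{E}_j$-structures on vector spaces, so their structures are the additive ones. By (2) and (3), we obtain the same fibre sequence with $\Lambda_j$ in place of $\Lambda_0$. Again (T1) gives $N=2$. $\square$

**Proposition 3.2.2.** *Suppose that an $n$-tower over $k$ exists. Let $T$ have finite length over $\mathbb{E}_n$ and let $t$ be an $\mathbb{E}_{n+1}$-object of $T$. Let $(A,W)$ be a model in $\mathrm{Fam}_k$, based if $n\geq1$. Then $W_1=0$, where $1$ is the unit of the monoid $A(t)$.*

*Proof.* The identity of $Z(I)$ is an element of $\pi_0\mathbb{D}_T(F_0)$. By Lemma 3.2.1 it dies in $\pi_0\mathbb{D}_T(F_N)$ for some $N$. Thus $Z(I)\to Z(F_N)$ is homotopic over $A$ to the map factoring through the zero section.

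Restrict this homotopy along $\mathbb{E}_{n+1}\to T$, and pull it back along the map of $\mathbb{E}_{n+1}$-algebras $\{1\}\to A(t)$. We obtain a natural null-homotopy of the $\mathbb{E}_{n+1}$-map
$$\Omega^\infty(W_1\otimes V)\longrightarrow\Omega^\infty(W_1\otimes F_N(V)).$$
Both structures come from an $\mathbb{E}_{n+1}$-structure on the vector space $W_1$, so they are additive. By (3), the pointed map
$$\Omega^\infty(W_1\otimes V[n+1])\longrightarrow\Omega^\infty(W_1\otimes F_N(V)[n+1])$$
is naturally null-homotopic. If $W_1\neq0$, then $k$ is a retract of $W_1$, which contradicts (T2). $\square$

*Proof of Theorem 2.4.1.* Fix $i\geq1$. For a space $Y$ and a component $a\in\pi_0Y$, let $G_a$ be the quotient of $\pi_i(Y,y)$ by the action of $\pi_1(Y,y)$, where $y\in a$. For $i=1$ this means the abelianisation. The group $G_a$ is canonically independent of $y$. The functor $Y\mapsto(\pi_0Y,(G_a))$ to families of abelian groups preserves finite products.

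Compose the model $X$ with this functor, and then with one of the additive functors
$$G\mapsto G/pG,\qquad G\mapsto\ker(p:G\to G),\qquad G\mapsto G\otimes\mathbb{Q}.$$
The result is a model of $T$ in $\mathrm{Fam}_k$ for the corresponding field $k$. The unit component of $X(t)$ is an $H$-space, so $G_1=\pi_i(X(t),1)$. By Propositions 3.1.2 and 3.2.2, all of these additive functors vanish on $G_1$. Hence $G_1=0$. $\square$

*Proof of Theorem 2.4.2.* Part (i) is Proposition 3.2.2 for $k=\mathbb{F}_p$. If $T$ is pointed, the base points select a based submodel of each model in $\mathrm{Fam}_{\mathbb{F}_p}$ constructed in the previous proof. The base point of $X(t)$ is its unit. By (i), multiplication by any prime on $\pi_i(X(t),1)$ has zero kernel and zero cokernel. $\square$

*Proof of Corollary 2.4.3.* Every $\infty$-operad maps to the commutative operad. Its theory therefore has a model in vector spaces with value $\mathbb{F}_2$ at every colour. Apply Proposition 3.2.2. $\square$

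### 3.3 The Frobenius tower

Let $k=\mathbb{F}_p$. A functor on $\mathcal{P}$ is *$r$-excisive* if it sends strongly cocartesian $(r+1)$-cubes to cartesian cubes. The next lemma is a standard consequence of Goodwillie's construction [Go].

**Lemma 3.3.1.** *Let $G,H:\mathcal{P}\to\mathcal{S}$ be functors, with $H$ $r$-excisive. For $j\geq0$, restriction gives an equivalence*
$$\mathrm{Nat}(G,H)\longrightarrow\mathrm{Nat}\bigl(G(-[j]),H(-[j])\bigr).$$

*Proof.* Shifts preserve excisiveness, so we may take $j=1$. The shift identifies $\mathcal{P}$ with its full subcategory $\mathcal{P}_{\geq1}$ of $1$-connective objects.

For $\sigma\subseteq\{0,\dots,r\}$, let $V*\sigma$ be the cofibre of the fold map $\bigoplus_\sigma V\to V$. These objects form a strongly cocartesian cube with $V*\varnothing=V$. For $\sigma\neq\varnothing$, the object $V*\sigma$ lies in $\mathcal{P}_{\geq1}$.

Put $G^\sharp(V)=\lim_{\sigma\neq\varnothing}G(V*\sigma)$, and define $H^\sharp$ likewise. Then $H\to H^\sharp$ is an equivalence. A transformation $\alpha$ defined on $\mathcal{P}_{\geq1}$ induces a transformation $\alpha^\sharp:G^\sharp\to H^\sharp$ defined on all of $\mathcal{P}$. Send $\alpha$ to the composite $G\to G^\sharp\to H^\sharp\simeq H$. This construction is inverse to restriction, by the naturality of $G\to G^\sharp$ and $H\to H^\sharp$. $\square$

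Let $\mathrm{Sym}^p$ be the derived symmetric power on connective complexes, computed degreewise on simplicial vector spaces. Since $v\mapsto v^p$ is $\mathbb{F}_p$-linear, it defines a natural transformation $\varphi:\mathrm{id}\to\mathrm{Sym}^p$. Let $H_i$ be the $i$-fold composite of $\mathrm{Sym}^p$ with itself, and let
$$H_i(\varphi):H_i\longrightarrow H_i\circ\mathrm{Sym}^p=H_{i+1}$$
be the induced map.

The functor $H_i$ is reduced, and it is $p^i$-excisive. To see the latter, represent a strongly cocartesian $(p^i+1)$-cube by simplicial vector spaces which in each degree have the form $\sigma\mapsto V'\oplus\bigoplus_{l\in\sigma}V_l$. In each degree, the total cofibre of its image is a sum of cross effects of order greater than $p^i$. These vanish, because $H_i$ is derived from a polynomial functor of degree $p^i$.

We regard $J\mapsto k^J[c]$ as a functor on finite sets and partial maps.

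**Lemma 3.3.2.** *For $c\geq1$, the map $H_i(k^J[c])\to H_{i+1}(k^J[c])$ is null-homotopic, naturally in $J$.*

*Proof.* Since $H_i$ is reduced, it suffices to treat $\varphi:k^J[c]\to\mathrm{Sym}^p(k^J[c])$. The source is a shift of the reduced linearisation of the functor corepresented by a singleton. By the Yoneda lemma, $\varphi$ is naturally null as soon as it is null when $J$ is a singleton. The décalage formula [Il, I.4.3.2] gives
$$\mathrm{Sym}^p(k[c])\simeq\textstyle\bigwedge^p(k[c-1])[p].$$
This complex is $(c+p-1)$-connective, so every map from $k[c]$ to it is null. $\square$

*Proof of Proposition 3.1.2 over $\mathbb{F}_p$.* Put $m=n+1$ and
$$F_i(V)=H_i(V[m])[-m].$$
Let $0\leq j\leq m$ and $c=m-j$. The functor $V\mapsto W\otimes F_i(V)[j]$ is the composite of $V\mapsto V[j]$ with the excisive functor $V\mapsto W\otimes H_i(V[c])[-c]$. Moreover,
$$\Omega^\infty(k^{(J)}\otimes V)\simeq\operatorname*{colim}_{J'\subseteq J\text{ finite}}\mathrm{Map}_{\mathcal{P}}(k^{J'},V).$$
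Lemma 3.3.1 and the Yoneda lemma therefore give
$$\Lambda_j(k^{(J)},W;F_i)\simeq\lim_{J'\subseteq J\text{ finite}}W\otimes H_i(k^{J'}[c])[-c].\tag{4}$$
The limit is taken along coordinate projections. This equivalence is natural in $i$, in $W$ and in bijections of $J$.

If $j\leq n$, then $c\geq1$. Coordinate projections and bijections are induced by partial maps, so Lemma 3.3.2 gives (T1).

If $j=m$, then (4) gives $\Lambda_m(k,k;F_i)\simeq H_i(k)$. The transformation in (T2) corresponds to the image of $1$ under $k=H_0(k)\to H_i(k)$. This image is non-zero, because $\varphi:k\to\mathrm{Sym}^p(k)$ is an isomorphism. $\square$

### 3.4 The rational tower

Let $k=\mathbb{Q}$, and let $\mathcal{F}$ be the abelian category of functors from $\mathcal{P}$ to vector spaces. Its derived $\infty$-category is $\mathrm{Fun}(\mathcal{P},D(\mathbb{Q}))$. Here the role of Frobenius is played by the infinitude of primes.

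**Lemma 3.4.1.** *The functor $I$ has infinite projective dimension in $\mathcal{F}$.*

*Proof.* The assignment $G\mapsto G(\mathbb{Q})/G(0)$ is an exact functor from $\mathcal{F}$ to representations of $\mathbb{Q}^\times$. It preserves direct sums, and sends the projective generator $\mathbb{Q}[\mathrm{Hom}(\mathbb{Q}^r,-)]$ to the free module $\mathbb{Q}[\mathbb{Q}^r\setminus0]$. It sends $I$ to a one-dimensional representation.

If $I$ had finite projective dimension, then so would this representation. Twisting by its inverse, so would the trivial one. This is impossible, since $\mathbb{Q}^\times$ contains free abelian groups of every rank. $\square$

*Proof of Proposition 3.1.2 over $\mathbb{Q}$.* Choose a projective resolution of $I$, with syzygies $I=M_0,M_1,M_2,\dots$. Put $F_i=M_i[i]$, and let $F_i\to F_{i+1}$ be the connecting morphisms. By Lemma 3.4.1, none of the composites $I\to F_i$ is null.

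The Yoneda lemma gives
$$\Lambda_0(\mathbb{Q}^{(J)},W;F)\simeq\lim_{J'\subseteq J\text{ finite}}W\otimes F(\mathbb{Q}^{J'}).$$
This formula involves only the restriction of $F$ to finite sets and partial bijections. Rational representations of that category form the product of the categories of representations of the symmetric groups [CEF, 4.1.5], which is semisimple. So $F_i\to F_{i+1}$ becomes null after restriction. This proves (T1).

The map in (T2) is adjoint to the composite
$$\widetilde{C}_*(K(V,1);\mathbb{Q})\longrightarrow V[1]\longrightarrow F_i(V)[1].$$
It suffices to show that the first arrow has a natural section. Its fibre has homology $\bigwedge^rV$ in each degree $r\geq2$. By the Postnikov tower of this fibre, it is enough to show that $\mathrm{Ext}^*_{\mathcal{F}}(I,\bigwedge^r)=0$ for $r\geq2$.

Multiplication by $2$ is a natural automorphism of the identity of $\mathcal{P}$. It therefore acts on each Ext group in the same way through either variable. It acts on $I$ by $2$ and on $\bigwedge^r$ by $2^r$, so these groups vanish. $\square$

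## 4 The universality of associativity

In this section we prove Theorem 2.4.4. Identities up to homotopy can force specified components of a monoid to be contractible. A diagram which lands in those components is automatically coherent, and it then acts coherently on the rest of the monoid.

Fix a sketch $C$ presenting $U$, and a set $C_0$ of objects whose images generate $U$ under products. By Lemma 2.3.2 such data always exist. We take $C$ to be non-empty.

### 4.1 The theory $T$

Start from the theory $\mathbb{E}_1$, with sort $N$, product $\cdot$ and unit $1$. Adjoin the following sorts and operations, together with one homotopy for each occurrence of $\simeq$.

- (A1) A constant $g_f$ of sort $N$ for each arrow $f$ of $C$, with $g_f\cdot g_{f'}\simeq g_{ff'}$ for composable arrows.
- (A2) An operation $w:N^3\to N$ with $w(x,x,x)\simeq x$ and
$$w(g,g,x)\simeq g,\qquad w(g,x,g)\simeq g,\qquad w(x,g,g)\simeq g,$$
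for $g=1$ and for every $g=g_f$.
- (A3) A constant $z$ of sort $N$, a sort $Y$ and operations $\iota:Y\to N$ and $\rho:N\to Y$, with $\rho\iota(y)\simeq y$ and $\iota\rho(x)\simeq x\cdot z$.

We abbreviate $\rho(g_f\cdot\iota(y))$ to $f*y$, and continue the list.

- (A4) For each cone $(f_l:c\to c_l)_{1\leq l\leq r}$, where $r$ is $1$ or $2$, an operation $v:Y^r\to Y$ with
$$v(f_1*y,\dots,f_r*y)\simeq\mathrm{id}_c*y,\qquad f_l*v(y_1,\dots,y_r)\simeq\mathrm{id}_{c_l}*y_l.$$
- (A5) For each $c\in C_0$, a sort $X_c$ and operations $X_c\to Y\to X_c$. Their composite on $X_c$ is homotopic to the identity, and their composite on $Y$ is homotopic to $y\mapsto\mathrm{id}_c*y$.

This defines $T$. No higher homotopies are adjoined. We use the same letters for sorts and for their values in a model.

**Lemma 4.1.1.** *In any model of $T$, the components of $N$ containing $1$ and the $g_f$ are contractible.*

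*Proof.* Let $\Gamma$ be the component of such an element $g$. Since $w(x,x,x)\simeq x$, the map $w$ sends $\Gamma^3$ to $\Gamma$. For $q\geq1$ it induces a homomorphism
$$\pi_q(\Gamma,g)^3\longrightarrow\pi_q(\Gamma,w(g,g,g)).$$
By (A2), this homomorphism is trivial on each of the three factors, so it is trivial. Its restriction to the diagonal is an isomorphism, again by (A2). Hence $\pi_q\Gamma=0$. $\square$

### 4.2 From models of $T$ to models of $U$

Let $C^+$ be obtained from $C$ by freely adjoining a new identity at each object. The old identities are then idempotents, and $c\mapsto(c,\mathrm{id}_c)$ identifies $C$ with a full subcategory of the idempotent completion of $C^+$.

Consider a model of $T$. Let $BN$ be the $\infty$-category with one object associated to the monoid $N$. By (A1), sending $f$ to the class of $g_f$ and the new identities to $1$ defines a functor $C^+\to B\pi_0N$. By Lemma 4.1.1, the projection
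$$C^+\times_{B\pi_0N}BN\longrightarrow C^+$$
is an equivalence. The whole diagram is natural in the model, so we obtain a natural functor $C^+\to BN$.

Right multiplication by $z$ is an endomorphism of $N$ as a left module over itself. The telescope
$$\operatorname{colim}\bigl(N\xrightarrow{\cdot z}N\xrightarrow{\cdot z}\cdots\bigr)$$
is therefore naturally a left $N$-module, that is, a functor $BN\to\mathcal{S}$. Restrict this functor to $C^+$, extend it to the idempotent completion, and restrict it to $C$. Altogether this defines a functor
$$\Phi:\mathrm{Mod}_T\longrightarrow\mathrm{Fun}(C,\mathcal{S}).$$
Up to equivalence, its value on a model depends only on the monoid $N$, the components of the $g_f$, and $z$.

**Proposition 4.2.1.** *The functor $\Phi$ takes values in models of the sketch $C$. For $c\in C_0$, its value at $c$ is naturally equivalent to $X_c$.*

*Proof.* Fix a model of $T$ and write $D:C\to\mathcal{S}$ for its image. By (A3), the telescope is naturally equivalent to that of the identity map of $Y$, hence to $Y$. Under this equivalence, the canonical map from the first copy of $N$ becomes $\rho$. This map is $N$-linear and has the section $\iota$, so $g_f$ acts on $Y$ by $y\mapsto f*y$, up to homotopy.

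Thus there are natural retractions $D(c)\xrightarrow{\iota_c}Y\xrightarrow{\rho_c}D(c)$ such that
$$f*-\ \simeq\ \iota_{c'}D(f)\rho_c\qquad\text{for }f:c\to c'.$$
In particular $D(c)$ is non-empty. For a cone $(f_l:c\to c_l)$, the two sets of identities in (A4) show that $\rho_c\circ v\circ\prod_l\iota_{c_l}$ is a homotopy inverse to $D(c)\to\prod_lD(c_l)$.

Finally, by (A5) the spaces $X_c$ and $D(c)$ split the same idempotent in the homotopy category. So the natural map $X_c\to Y\to D(c)$ is an equivalence. $\square$

**Proposition 4.2.2.** *Every model of the sketch $C$ is in the essential image of $\Phi$.*

*Proof.* Represent the model by a strict functor $D$ from $C$ to non-empty Kan complexes. Put $Y=\coprod_cD(c)$, with inclusions $\iota_c$. Choose retractions $\rho_c:Y\to D(c)$ which are constant on the other summands.

Let $M$ be the monoid of all simplicial maps $Y\to Y$, regarded as discrete. Define a simplicial monoid $N=M\amalg Y$ by
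$$m\cdot m'=m\circ m',\qquad m\cdot y=m(y),\qquad y\cdot x=y,$$
for $m,m'\in M$, $y\in Y$ and $x\in N$. We interpret the remaining symbols as follows.

- (A1) For $f:c\to c'$, put $g_f=\iota_{c'}D(f)\rho_c\in M$.
- (A2) If at least two arguments of $w$ are the same element of $M$, let $w$ be that element. Otherwise let $w$ be its first argument. The first case describes a union of components of $N^3$, so $w$ is a simplicial map.
- (A3) Let $z$ be any vertex of $Y$, let $\iota$ be the inclusion, and put $\rho(x)=x\cdot z$.
- (A4) Put $v=\iota_c\circ v_0\circ\prod_l\rho_{c_l}$, where $v_0$ is a homotopy inverse to $D(c)\to\prod_lD(c_l)$.
- (A5) Put $X_c=D(c)$, with the operations $\iota_c$ and $\rho_c$.

The identities in (A4) hold up to homotopy and the others hold strictly. This defines a model of $T$.

The lift $C^+\to BN$ is unique, so it is the strict functor given by the $g_f$. The $N$-linear map $\rho$ identifies the telescope with $Y$. The maps $\iota_c$ and $\rho_c$ split the idempotents strictly, and $\rho_{c'}g_f\iota_c=D(f)$. Hence $\Phi$ sends this model to $D$. $\square$

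By Proposition 4.2.1, we may regard $\Phi$ as a functor $\mathrm{Mod}_T\to\mathrm{Mod}_U$. Equivalently, it is a product-preserving functor $U\to\mathrm{Fun}(\mathrm{Mod}_T,\mathcal{S})$. It sends the generators of $U$ into the essential image of the embedding (1), so it factors through a map $U\to T$. Restriction along this map is $\Phi$. Together with Proposition 4.2.2, this proves the first part of Theorem 2.4.4.

### 4.3 Finiteness

Now suppose that $C$ is recursive and $C_0$ is finite. It remains to replace the infinite families in (A1), (A2) and (A4) by finitely many operations and homotopies.

Consider the set of triples $(a,b,c)$ with $f_af_b=f_c$. For $r=1,2$, consider also the set of tuples consisting of indices for the arrows of an $r$-legged cone and for the identities of its vertices. These three sets are recursively enumerable. Each of them, if non-empty, is therefore the image of a tuple of primitive recursive functions $\mathbb{N}\to\mathbb{N}$.

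Define a theory $T'$ as follows. Start from $\mathbb{E}_1$ and adjoin a sort $Z$ with a zero and a successor operation. Adjoin operations on $Z$ for these primitive recursive functions, and for the finitely many functions used in their definitions. Adjoin a homotopy for each defining equation. By induction, every true equation between a value of one of these functions and a numeral holds up to homotopy in $T'$.

Next adjoin an operation $g:Z\to N$, with $g(0)\simeq1$. Write $k$ for a variable of sort $Z$, and adjoin the following.

- In place of (A1), the single homotopy $g(\alpha(k))\cdot g(\beta(k))\simeq g(\gamma(k))$, where $(\alpha,\beta,\gamma)$ enumerates the triples above.
- The data of (A2), with $g(k)$ in place of $g$.
- The data of (A3).
- In place of (A4), one operation $v:Z\times Y^r\to Y$ for each $r$ for which there are $r$-legged cones. Its homotopies are those of (A4), with each arrow replaced by $g$ applied to the corresponding enumerating function of $k$.
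- The data of (A5), using numerals that index the identities of the objects of $C_0$.

Thus $T'$ is obtained from $\mathbb{E}_1$ by adjoining finitely many sorts, operations and homotopies.

*Proof of the second part of Theorem 2.4.4.* Suppose that $f_a=f_b$, and let $u$ index the identity of their source. Then $g(a)\simeq g(a)\cdot g(u)\simeq g(b)$ in $T'$. So the homotopy class of $g(a)$ depends only on the arrow $f_a$.

Substituting numerals for $k$, we see that all the identities (A1)–(A5) hold up to homotopy in $T'$. Choosing indices and homotopies defines a map $T\to T'$ under $\mathbb{E}_1$, and hence a map $U\to T'$.

Each model constructed in Proposition 4.2.2 gives a model of $T'$. Take $Z=\mathbb{N}$ with its standard operations, put $g(0)=1$ and $g(k)=g_{f_k}$ for $k\geq1$, and let $v(k,-)$ be the operation chosen for the $k$-th cone. Its restriction to $T$ has the same monoid $N$, the same elements $g_f$ and the same $z$. Its restriction to $U$ is therefore the given model $D$. The last assertion of the theorem follows from Example 2.3.1. $\square$

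## 5 The rational case

In this final section we prove Theorem 2.4.5. There are two ingredients. Finitely many relations can force a ring to contain $\mathbb{Q}$. Moreover, the doubling map of a connected rational $H$-space determines a natural infinite loop structure on it.

### 5.1 A finitely presented rational algebra

Let $R$ be the ring with generators $x,y,a,b,h,h'$ and relations
$$yx=ab=h'h=1,\qquad hb=b,\qquad hx=xh+x.\tag{5}$$

**Lemma 5.1.1.** *The ring $R$ is a $\mathbb{Q}$-algebra, and it has a module of countably infinite dimension.*

*Proof.* For $q\geq1$, the relations give $hx^{q-1}b=q\,x^{q-1}b$. Hence
$$1=ay^{q-1}h'hx^{q-1}b=q\cdot ay^{q-1}h'x^{q-1}b,$$
so $q$ is invertible.

Let $L_0$ be a rational vector space of countably infinite dimension, and put $L=\mathbb{Q}[\tau]\otimes L_0$. Let $x$ be multiplication by $\tau$, and let $h$ act on $\tau^i\otimes L_0$ by $i+1$. Let $b$ be an isomorphism from $L$ onto $1\otimes L_0$. Choosing left inverses $y$, $h'$ and $a$ makes $L$ an $R$-module. $\square$

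### 5.2 Natural deloopings

Let $U$ be the one-sorted theory with a constant $0$, a binary operation $+$, a unary operation $-$, and unary operations $x,y,a,b,h,h'$. Its homotopies express that $0$ is a two-sided unit, that $-$ is an inverse, and that the five relations (5) hold.

*Proof of Theorem 2.4.5.* A model $G$ of $\mathbb{E}_1\otimes U$ is a monoid on which all these operations and homotopies are monoid maps. By the Eckmann–Hilton argument, $+$ induces the usual product on $\pi_iG$ for all $i\geq0$. So $\pi_0G$ is an abelian group, and every $\pi_iG$ is an $R$-module. By Lemma 5.1.1, the classifying space $B=BG$ is a connected rational $H$-space. It has a natural pointed self-map $\psi(\xi)=\xi+\xi$, which acts on $\pi_*B$ by $2$.

A connected rational $H$-space is a product of Eilenberg–Mac Lane spaces. Hence $H_*(B;\mathbb{Q})$ is the cofree conilpotent cocommutative coalgebra on $\pi_*B$. Let $P_1\subseteq P_2\subseteq\cdots$ be the primitive filtration of $\widetilde{H}_*(B;\mathbb{Q})=\pi_*\Sigma^\infty B$. It is exhaustive, and the Hurewicz map identifies $\pi_*B$ with $P_1$. The coalgebra map $\psi_*$ preserves this filtration and acts on $P_r/P_{r-1}\cong\mathrm{Sym}^r(\pi_*B)$ by $2^r$.

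Define natural self-maps of $\Sigma^\infty B$ by $\theta_r=\prod_{s=2}^r(\psi-2^s)$, and put
$$E=\operatorname{colim}\bigl(\Sigma^\infty B\xrightarrow{\theta_2}\Sigma^\infty B\xrightarrow{\theta_3}\cdots\bigr).$$
Each $\theta_r$ preserves the filtration, is invertible on $P_1$, and maps $P_r$ into $P_1$. It follows that $\pi_*B\to\pi_*E$ is an isomorphism. So the natural map $B\to\Omega^\infty E$ is an equivalence.

Consequently $G\simeq\Omega^\infty(\Sigma^{-1}E)$ as monoids, naturally in $G$. By (1), this defines a map $\mathbb{E}_\infty\to\mathbb{E}_1\otimes U$ extending the given map from $\mathbb{E}_1$.

Finally, the module $L$ of Lemma 5.1.1 is a model of $U$ in abelian groups. For a connective rational spectrum $M$, the space $\Omega^\infty(L\otimes M)$ is therefore a model of $U$ in monoids. Since $L\otimes M\simeq\bigoplus_{\mathbb{N}}M$, this proves the last assertion. $\square$
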